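# Periods and thresholds in Laver tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rows of the Laver tables $A_n$, the finite left-distributive algebras which arise from elementary embeddings. Biane showed that the periods of these rows have a limiting distribution, possibly with mass at infinity, and asked for a more precise description of it. We prove that the proportion of rows whose period doubles between $A_n$ and $A_{n+1}$ is exponentially small. Hence there is no mass at infinity, and the $2$-adic integers of unbounded period form a set of Hausdorff dimension less than $1$. Every period $2^k\ge4$ has positive limiting frequency, and the periods from $2^k$ upward have total frequency $2^{-k+o(k)}$. Biane also asked whether every threshold is a difference of two powers of $2$, as is the case up to $A_{31}$. We show that row $12$ of $A_{265}$ has threshold $47$. No large cardinals are needed for these results.

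## 1. Introduction

Let $A_n$ be the set $\{1,\dots,2^n\}$ with the unique operation $*$ such that $p*1\equiv p+1 \pmod{2^n}$ and $p*(q*r)=(p*q)*(p*r)$. Laver [7] obtained these algebras as quotients of the algebra generated by a nontrivial elementary embedding of a limit rank into itself. Each row $p*1,p*2,\dots$ of $A_n$ is periodic, and its period is a power of $2$. When $n$ increases by one, the period either doubles or stays the same.

If such an embedding exists, then the period of every positive integer tends to infinity with $n$ [7]. Dougherty [2] proved that the period of $1$ grows extremely slowly, and Dougherty and Jech [4] showed that its unboundedness cannot be proved in Primitive Recursive Arithmetic. Qi [8] has extended this to Peano Arithmetic.

Much less is known about a typical row. Let $\omega_k(n)$ be the proportion of the rows of $A_n$ which have period $2^k$. Biane [1, §8] proved that the limits $\omega_k=\lim_n\omega_k(n)$ exist. They define a probability distribution on $\mathbb N\cup\{\infty\}$, and he raised the problem of describing it more precisely. His argument bounds the $\omega_k$ from above but, as he points out, gives no useful lower bounds. In particular, it leaves open whether any mass escapes to infinity.

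The main goal of this paper is to show that none does, and to find the rate at which the distribution decays. We prove that the proportion of rows whose period doubles at step $n$ is $O(e^{-\varepsilon n})$ for some $\varepsilon>0$ (Theorem 4.1). We then show (Theorem 5.1) that
$$\sum_k\omega_k=1,\qquad \omega_k>0\iff k\ge2,\qquad 2^{-k}\le\sum_{i\ge k}\omega_i\le 2^{-k+O(\sqrt{k\log k})}.$$
So the conclusion of Laver's theorem fails for almost every $2$-adic integer. We also find that the periods in $A_n$ add up to $2^{n+o(n)}$, where the usual estimate by binary digits gives $3^n$.

The proof reads the binary digits of a row number from the top down. By a theorem of Dougherty [3], the digits already read affect the period only through a single number, provided that this number is small compared with the power of $2$ dividing the current position. We show that a random block of digits is exponentially unlikely to leave this number large, and that certain blocks reset it to $2$. The top digit is therefore almost always forgotten.

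We also answer a second question from [1]. For $1\le p<2^n$, the *threshold* of $p$ in $A_{n+1}$ is the number of entries at most $2^n$ in one period of row $p$. The thresholds determine the tables. Biane [1, §5.2] found that all thresholds up to $A_{31}$ have the form $2^i-2^j$, and asked whether this always holds. Theorem 6.1 gives a counterexample in $A_{265}$, with a proof that can be checked by hand.

## 2. The tables and their inverse limit

This section collects known results, all of which hold without large cardinals. The basic facts can be found in [3, §2] and [4].

### Periods and doubling positions

Reduction modulo $2^n$ is a homomorphism from $A_{n+1}$ to $A_n$, so $*$ extends to the ring $\mathbb Z_2$ of $2$-adic integers. We work there from now on. Let $\nu$ be the $2$-adic valuation and $\mu$ the Haar probability measure. *Digit $n$* of $p$ is the coefficient of $2^n$. We have $p*0=0$, $0*q=q$, and $p*(q+1)=(p*q)*(p+1)$. The operation $p\circ q=p*(q+1)-1$ satisfies
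$$(p\circ q)*r=p*(q*r),\qquad p*(q\circ r)=(p*q)\circ(p*r),\qquad p\circ q=(p*q)\circ p .$$

Let $2^{\lambda_n(p)}$ be the period of $p$ in $A_n$, and let $\lambda(p)=\sup_n\lambda_n(p)$. For $0\le p<2^n$, each period of the row increases strictly from $p+1$ to $2^n$. Put
$$p[i]=\sup\{n:\lambda_n(p)\le i\}\in\mathbb N\cup\{\infty\},\qquad p[\infty]=\infty .$$
The finite values among $p[0],p[1],\dots$ list, in increasing order, the $n$ for which $\lambda_{n+1}(p)>\lambda_n(p)$. (In the notation of [3], $p[i]=n$ reads $p(\gamma_i)=\gamma_n$.)

Three facts will be used without comment:

- $p[i+j]\ge p[i]+j$.
- $\min(p[i],n)$ depends only on $p\bmod 2^n$.
- If $p[i]\ge n$ and $q\equiv q'\pmod{2^i}$, then $p*q\equiv p*q'\pmod{2^n}$.

We also have
$$\nu(p*q)=p[\nu(q)],\qquad (p\circ q)[i]=p[q[i]]=(p*q)[p[i]].\tag{2.1}$$

**Proposition 2.1.** *Let $p,q\in\mathbb Z_2$.*

(a) *If $p[i]$ is finite, then digit $p[i]$ of $p\circ q$ equals digit $i$ of $q$. In particular, digit $p[i]$ of $p$ is $0$.*

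(b) *$p\circ q$ has a $1$ wherever $p$ has a $1$.*

(c) *$p[0]$ and $p[1]$ are the positions of the two lowest zeros of $p$, when these exist.*

(d) *If $p[1]$ is finite, then $p[i]\ge p[0]+i(p[1]-p[0])$ for all $i$.*

Part (a) says that a doubled period consists of the old period followed by a copy with the new digit set. Parts (b), (c), and (d) are in [3]: see the remarks before Lemma 2.9, Proposition 6.6, and Lemma 7.1, respectively.

### Blocks of digits

The next two theorems are due to Dougherty [3]. Closely related results were found independently by Drápal [5, 6]. Write $p^{(s)}$ for the result of replacing the lowest $s$ digits of $p$ by ones.

**Theorem 2.2** ([3, Lemmas 4.3, 4.4, 6.7]). *Let $t$ be a power of $2$ dividing $s\ge0$, and let $n\ge s$.*

(a) *$(2^s-1)*y\equiv2^sy\pmod{2^{s+2t}}$ for all $y$. Hence $(2^s-1)[i]=s+i$ for $i<2t$.*

(b) *If $2^s\mid K$ and $l=\lambda_n(K^{(s)})\le t$, then $\lambda_n(K)=s+l$, and $K\circ v\equiv K+v\pmod{2^n}$ for $0\le v<2^s$.*

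(c) *Suppose $2^{s+t}\mid K$, and put $p_x=K+2^s(x+1)-1$. If $1\le y\le2^t$ and $p_x[t]\ge n$ for $1\le x<y$, then $p_0*y\equiv K+2^sy\pmod{2^n}$.*

The first two of the cited lemmas are stated in terms of $2^n-p$ rather than $p$.

**Theorem 2.3** ([3, Theorems 3.1, 7.2, Lemma 7.1]). *Let $N$ have the form $2^{2^r}$.*

(a) *$(2^N-2)[i]=Ni$ for $i\le N$.*

(b) *If $N\mid s$ and $p\equiv2^s(x+1)-1\pmod{2^{s+N}}$, where $1\le x\le2^N-2$, then $p[N]\ge s+N^2$.*

(c) *If $\alpha,\beta$ are consecutive terms of the list $0,1,4,8,12,14,15$, then there is a $q$ with $\nu(q)=\alpha$ and $q[\beta]=16$.*

For the first pair in (c), take $q=2^{16}-3$. The other pairs come from part (a) of the two cited theorems.

We will mostly use Theorem 2.2(b) in the following form.

**Corollary 2.4.** *Let $t$ be a power of $2$ dividing $s$, and let $n\ge s$. If $l=\lambda_n(p^{(s)})\le t$, then*
$$\lambda_n(p)=\lambda_{s+l}(p\bmod2^s).$$

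*Proof.* Write $p=K+v$ with $v=p\bmod 2^s$. Then $p*q\equiv K*(v*q)\pmod{2^n}$. This vanishes modulo $2^n$ exactly when $2^{s+l}$ divides $v*q$. ∎

## 3. Random blocks of digits

The period of $p$ can double only at a zero of $p$. So, if few sets can occur as sets of doubling positions, then a random $p$ is unlikely to double often. The next lemma restricts these sets, using the way of comparing gaps found in the proof of [3, Lemma 7.1].

**Lemma 3.1.** *Let $t$ be a power of $2$.*

(a) *If $p[2t]$ is finite, then $p[2t]-p[0]\ge2(p[t]-p[0])$.*

(b) *If $t\nmid i$ and $p[i+t]$ is finite, then $p[i+t]-p[i+t-1]\ge p[i]-p[i-1]$.*

*Proof.* By (2.1), the map $j\mapsto(p*q)[j]$ sends $p[a]$ to $p[q[a]]$. Hence, for $a<a'$,
$$p[q[a']]-p[q[a]]\ge p[a']-p[a]$$
whenever $p[q[a']]$ is finite. For (a), take $q=2^t-1$, which has $q[0]=t$ and $q[t]=2t$.

For (b), let $s=t\lfloor i/t\rfloor$ and $q=2^{s+t}-2^s$. For $0\le l\le t$, Theorem 2.2(a) gives $\lambda_{s+t+l}(q^{(s)})=l$, so Theorem 2.2(b) gives $\lambda_{s+t+l}(q)=s+l$. Thus $q[j]=j+t$ for $s\le j<s+t$. This range contains both $i-1$ and $i$. ∎

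For $m\ge1$, put $S(m)=(m+1)\exp\bigl(3\sqrt{m(1+\log_2m)}\bigr)$.

**Lemma 3.2.** *Let $s\ge0$, let $y$ be uniformly distributed on $\{0,\dots,2^m-1\}$, and let $p=2^s(y+1)-1$. Then the probability that $\lambda_{s+m}(p)\ge k$ is at most $S(m)2^{-k}$.*

*Proof.* Let $R$ be the set of those $p[i]$ which are less than $s+m$. It is a subset of $[s,s+m)$ of size $\lambda_{s+m}(p)$, and $p$ has a zero at each position in $R$. Any given set of size at least $k$ therefore occurs as $R$ with probability at most $2^{-k}$. It remains to show that at most $S(m)$ sets occur.

Fix $r$, and consider the gaps $p[i]-p[i-1]$ of $R$ for which $\nu(i)=r$. By Lemma 3.1(b) with $t=2^{r+1}$, they form a nondecreasing sequence. A nonempty $R$ is thus determined by its least element and a list of $J=1+\lfloor\log_2m\rfloor$ integer partitions of total size at most $m$. For any $a>0$, the number of such lists is at most
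$$e^{am}\prod_{j\ge1}(1-e^{-aj})^{-J}\le\exp\Bigl(am+\frac{J\pi^2}{6a}\Bigr).$$
Taking $a=\sqrt{J/m}$ gives the result. ∎

Call an $m$-digit block $y<2^m$ *good at $s$* if
$$\lambda_{s+3m}\bigl(2^s(y+1)-1\bigr)\le m,$$
and *bad at $s$* otherwise. Fix a power of two $t_0\ge8$ so large that
$$2^{-m/2}+S(m)2^{-m/8}\le2^{-m/10}\ \ (m\ge t_0),\qquad \sum_{j\ge t_0}10j\,e^{j/20}\,2^{-j/10}\le\tfrac14 .\tag{3.1}$$

**Lemma 3.3.** *If $m\ge t_0$ is a power of $2$, then, for every $s$, the proportion of $m$-digit blocks which are bad at $s$ is at most $2^{-m/10}$.*

*Proof.* Suppose $y$ is bad, and put $p=2^s(y+1)-1$. Then $s\le p[0]$ and $p[m]<s+3m$. Three applications of Lemma 3.1(a) give $p[m/8]-p[0]<3m/8$. So either $p[0]\ge s+m/2$ or $p[m/8]<s+m$. The first alternative has probability $2^{-m/2}$. By Lemma 3.2, the second has probability at most $S(m)2^{-m/8}$. ∎

We also need blocks which erase the effect of the digits above them.

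**Lemma 3.4.** *Let $t=2u\ge8$ be a power of $2$ dividing $s$, let $0\le a\le u-3$, and let*
$$p=2^{s+t}-1-2^{s+u}-2^{s+a}.$$
*Then $\lambda_{s+t+l}(p)=2$ for $0\le l\le t$.*

*Proof.* Let $n=s+t+l$. The two lowest zeros of $p^{(s+u)}$ are at $s+u$ and $s+2u$, so Proposition 2.1(c,d) gives $p^{(s+u)}[3]\ge s+4u\ge n$. Hence $l'=\lambda_n(p^{(s+u)})$ satisfies $1\le l'\le3\le u$.

By Corollary 2.4, $\lambda_n(p)=\lambda_{s+u+l'}(v)$, where $v=2^{s+u}-1-2^{s+a}$. Now $v[0]=s+a$ and $v[1]=s+u$, so $v[2]\ge s+2u-a\ge s+u+3$. Therefore $\lambda_{s+u+l'}(v)=2$. ∎

## 4. A theorem about period doubling

Fix $\varepsilon$ such that $0<\varepsilon\le1/200$ and
$$e^{\varepsilon t_0}-1+\varepsilon/4\le2^{-t_0}.\tag{4.1}$$

**Theorem 4.1.** *For every $n$,*
$$\mu\{p:\lambda_{n+1}(p)>\lambda_n(p)\}\le e^{-\varepsilon(n-5t_0)}.$$

The induction needs a statement in which the block length can vary. Let $Q(s,l)$ be the probability that $\lambda_{s+l+1}(v)>\lambda_{s+l}(v)$, where $v$ is uniformly distributed on $\{0,\dots,2^s-1\}$.

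**Lemma 4.2.** *If $t\ge t_0$ is a power of $2$ dividing $s$, and $0\le l<t$, then $Q(s,l)\le e^{-\varepsilon(s-4t)}$.*

*Proof.* Induct on $s$, for all $t$ and $l$ at once. The case $s\le4t$ is trivial, so assume $s>4t$. Put $T=2^{\nu(s)}$ and $m_0=\max(t/2,t_0)$, so that $m_0\le t\le T$.

For $j=m_0,2m_0,4m_0,\dots,T$ in turn, test whether the top $j$ of the $s$ digits of $v$ form a block which is good at $s-j$. If a test succeeds, stop and put $m=t'=j$. If all tests fail, put $m=T$ and $t'=2T$. In both cases $t'\ge t_0$ and $t'\mid s-m$. Only the top $m$ digits have been examined. So, given the digits examined, $v'=v\bmod2^{s-m}$ is uniformly distributed.

Let
$$l_0=\lambda_{s+l}(v^{(s-m)}),\qquad l_1=\lambda_{s+l+1}(v^{(s-m)}).$$
These depend only on the digits examined, and we claim that $l_1\le t'$. If a test succeeded, this follows from the definition of goodness, since $l+1\le t\le2m$. Otherwise, counting zeros gives $l_1\le m+l+1\le2T$.

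Corollary 2.4 now gives
$$\lambda_{s+l}(v)=\lambda_{s-m+l_0}(v'),\qquad\lambda_{s+l+1}(v)=\lambda_{s-m+l_1}(v').$$
So the conditional probability of a doubling is $0$ if $l_1=l_0$, and is $Q(s-m,l_0)$ if $l_1=l_0+1$. By the induction hypothesis, it is at most
$$e^{-\varepsilon(s-4t)}e^{\varepsilon Z},\qquad\text{where } Z=m+4t'-4t.$$

Let $F$ be the event that the first test fails. On $F$, let $j$ be the length of the last block found to be bad. Then $m\le2j$ and $t'=2j$, so $Z\le10j$. By Lemma 3.3 and (3.1),
$$\mathbb E\bigl[\mathbf 1_F\max(e^{\varepsilon Z}-1,0)\bigr]\le\sum_{j\ge t_0}2^{-j/10}(e^{10\varepsilon j}-1)\le\varepsilon/4 .$$

*Case 1: $t>t_0$.* Outside $F$ we have $m=t'=t/2$, so $Z=-3t/2<-1$. Since $F$ has probability at most $1/2$,
$$\mathbb E[e^{\varepsilon Z}]\le1-\tfrac12(1-e^{-\varepsilon})+\varepsilon/4\le1 .$$

*Case 2: $t=t_0$.* Outside $F$ we have $Z=t_0$. Let $G$ be the event that the top $t_0$ digits of $v$ form the block $2^{t_0}-2-2^{t_0/2}$. This event has probability $2^{-t_0}$ and depends only on the digits examined. On $G$, Lemma 3.4 with $a=0$ shows that $\lambda_{s+l}$ and $\lambda_{s+l+1}$ both take the value $2$ at $v^{(s-t_0)}$. By Corollary 2.4, no doubling occurs on $G$. On its complement, (4.1) gives
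$$\mathbb E[\mathbf 1_{G^c}e^{\varepsilon Z}]\le1-2^{-t_0}+(e^{\varepsilon t_0}-1)+\varepsilon/4\le1 .$$

In either case, averaging the conditional bound completes the induction. ∎

*Proof of Theorem 4.1.* Let $s=t_0\lfloor n/t_0\rfloor$, and condition on $p^{(s)}$. The numbers $l_0=\lambda_n(p^{(s)})$ and $l_1=\lambda_{n+1}(p^{(s)})$ are at most $n+1-s\le t_0$. By Corollary 2.4, the conditional probability of a doubling is $0$ if $l_1=l_0$. Otherwise it is $Q(s,l_0)\le e^{-\varepsilon(s-4t_0)}\le e^{-\varepsilon(n-5t_0)}$. ∎

## 5. Applications to the distribution of periods

**Theorem 5.1.** *The following are true.*

(a) *$\sum_k\omega_k=1$, and $\sum_k|\omega_k(n)-\omega_k|=O(e^{-\varepsilon n})$.*

(b) *In the $2$-adic metric, $\{p:\lambda(p)=\infty\}$ has Hausdorff dimension at most $1-\varepsilon/\ln2$.*

(c) *$2^{-k}\le\sum_{i\ge k}\omega_i\le2^{-k+O(\sqrt{k\log k})}$ as $k\to\infty$.*

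(d) *$\omega_k>0$ if and only if $k\ge2$.*

(e) *The sum of the periods of the rows of $A_n$ is $2^{n+O(\sqrt{n\log n})}$.*

*Proof.* Let $D_n=\{p:\lambda_{n+1}(p)>\lambda_n(p)\}$. Summing the bound of Theorem 4.1 gives
$$\mu\{\lambda\ne\lambda_n\}=O(e^{-\varepsilon n}).\tag{5.1}$$
So $\lambda$ is finite almost everywhere. Since $\omega_k(n)=\mu\{\lambda_n=k\}$, we get $\omega_k=\mu\{\lambda=k\}$, and (a) follows.

The set in (b) is contained in $\bigcup_{n\ge n_0}D_n$ for every $n_0$. Each $D_n$ is a union of $O(2^ne^{-\varepsilon n})$ balls of diameter $2^{-n-1}$. This proves (b).

If $2^k\mid p$, then $\lambda_k(p)=k$, which gives the lower bound in (c). Lemma 3.2 with $s=0$ gives
$$\mu\{\lambda_n\ge k\}\le S(n)2^{-k}.$$
Together with (5.1) for $n=\lceil k/\varepsilon\rceil$, this gives the upper bound in (c). It also shows that the sum $2^n\sum_k2^k\omega_k(n)$ lies between $2^n$ and $2^n(n+1)S(n)$, which proves (e).

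For (d), Proposition 2.1(c) gives $\omega_0=\omega_1=0$. Now let $k\ge2$. Choose $N=2^{2^r}\ge k$, put $a=N(k-1)$, and choose a power of two $t\ge\max(t_0,2a+6)$. Consider the $p$ satisfying the following two conditions.

1. $p\bmod2^a=2^N-2$, and $p^{(a)}\bmod2^t=2^t-1-2^{t/2}-2^a$.
2. For every power of two $m\ge t$, the digits of $p$ in positions $[m,2m)$ form a block which is good at $m$.

The first condition prescribes the lowest $t$ digits, and the second concerns only the other digits. By Lemma 3.3 and (3.1), these $p$ form a set of measure at least $2^{-t-1}$. We show that each has $\lambda_n(p)=k$ for all $n\ge t$.

First, $\lambda_n(p^{(m)})\le m$ for every power of two $m\ge t$. If $2m\ge n$, this follows by counting zeros. For smaller $m$ we use downward induction. If $l=\lambda_n(p^{(2m)})\le2m$, then Corollary 2.4 and condition 2 give
$$\lambda_n(p^{(m)})=\lambda_{2m+l}\bigl(p^{(m)}\bmod2^{2m}\bigr)\le m.$$

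In particular, $\lambda_n(p^{(t)})\le t$. By Corollary 2.4 and Lemma 3.4, $\lambda_n(p^{(a)})=2$. Since $a$ is even, Corollary 2.4 applies once more and gives $\lambda_n(p)=\lambda_{a+2}(2^N-2)$. This equals $k$ by Theorem 2.3(a). ∎

## 6. A threshold equal to 47

**Theorem 6.1.** *The threshold of $12$ in $A_{265}$ is $47$.*

Since $47$ is $101111$ in binary, it is not of the form $2^i-2^j$.

Throughout the proof, let $M=265$ and $b=2^{16}-2$. The main work is to compute $13*3$ and $b*b$ modulo $2^M$.

We have $1[1]=2$, and $1[2]=1[1[1]]=2[2]=4$ by (2.1) and Theorem 2.3(a). So (2.1) gives
$$p[d]=(p+1)[p[d/2]]\qquad(d=2,4).\tag{6.1}$$
For $1\le x\le14$, let $d_x=2$ if $x\in\{5,6,7,9,10,11\}$, and let $d_x=4$ otherwise. Then
$$x[d_x/2]\ge d_{x+1}\qquad(1\le x\le13).\tag{6.2}$$
For $x=1,2$ we have just seen this. For $x=3,\dots,13$, the positions of the zeros of $x$ give the respective lower bounds $4,3,3,3,4,2,2,2,4,4,5$.

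The next lemma extends comparisons of the kind made in [2, §5] to a block of four digits in any aligned position.

**Lemma 6.2.** *Suppose $4\mid s$ and $2^{s+4}\mid K$, and put $p_x=K+2^s(x+1)-1$. Then $p_x[d_x]\ge p_{x+1}[d_{x+1}]$ for $1\le x\le13$. In particular, $p_x[4]\ge p_{13}[4]\ge p_{14}[4]$ for these $x$.*

*Proof.* By Theorem 2.2(a), $p_x\equiv(2^s-1)\circ x\pmod{2^{s+4}}$. So (2.1) and (6.2) give $p_x[d_x/2]\ge s+d_{x+1}$. By (6.1),
$$p_x[d_x]\ge(p_x+1)[s+d_{x+1}].$$
Now $2^s\mid p_x+1$ and $(p_x+1)^{(s)}=p_{x+1}$. For any finite $n$ with $s\le n\le p_{x+1}[d_{x+1}]$, Theorem 2.2(b) gives $\lambda_n(p_x+1)\le s+d_{x+1}$. Thus the right side above is at least $n$. ∎

Taking $K=s=0$ gives $x[2]\ge14[4]=16$ for $x\in\{5,6,7,9,10,11\}$. Also $13[2]=14[4]=16$ and $14[2]=8$. So Theorem 2.2(c), with $s=0$ and $t=2$, gives
$$4*4\equiv8,\quad8*4\equiv12,\quad12*2\equiv14,\quad12*3\equiv15\pmod{2^8}.\tag{6.3}$$
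Using the recursion for $*$ and Theorem 2.2(a), we get, again modulo $2^8$,
$$\begin{gathered}3*3=(4*4)*4\equiv12,\qquad2*3=(3*3)*3\equiv15,\\ 2*4\equiv15*3\equiv48,\qquad12*4\equiv15*13\equiv208.\end{gathered}\tag{6.4}$$

As in [3, §7], let $h_N(r)$ be the number obtained by repeating each binary digit of $r$ exactly $N$ times. Given $r\ge1$, put
$$m=\nu(r+1),\qquad t=N,\qquad s=mN,\qquad K=h_N(r+1-2^m).\tag{6.5}$$
In the notation of Theorem 2.2(c), we then have $p_0=h_N(r)$ and $K+2^s(2^N-1)=h_N(r+1)$.

A counterpart of the first assertion below, for restrictions of elementary embeddings, appears in [3, §8]. We need a congruence with an explicit modulus.

**Lemma 6.3.** *$13*3\equiv b\pmod{2^M}$, and $14[6]=24$.*

*Proof.* Write $H_r=h_4(r)$. By (6.5), Theorem 2.2(c), and Lemma 6.2,
$$H_r*15\equiv H_{r+1}\pmod{2^n}\qquad\text{for finite } n\le(H_{r+1}-1)[4].\tag{6.6}$$
The two lowest zeros of $H_{r+1}-1$ are at least four places apart, so Proposition 2.1(d) allows $n=16$. Since $14*1=H_1$, it follows that $14*r\equiv H_r\pmod{2^{16}}$ for $r\ge1$. Hence also $14\circ r\equiv H_{r+1}-1\pmod{2^{16}}$.

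Recall that $14[i]=4i$ for $i\le4$. For $1\le r\le13$, (2.1) and (6.2) now show that $H_r[2d_r]$ and $(H_{r+1}-1)[2]$ are both at least $4d_{r+1}$. Using (6.1), we get
$$H_r[2d_r]\ge4d_{r+1},\qquad(H_{r+1}-1)[4]\ge H_{r+1}[4d_{r+1}].\tag{6.7}$$
Also $15[4]=8$ and $15[8]=(14*1)[14[2]]=14[4]=16$, so
$$p[2i]=(p*15)[p[i]]\qquad(i=4,8).\tag{6.8}$$

We prove by downward induction, for $r=13,\dots,1$, that
$$H_r*15\equiv H_{r+1}\pmod{2^M}\qquad\text{and}\qquad H_r[4d_r]\ge M.$$

Consider $r=13$. We have $H_{14}=2^{16}-16$, so $H_{14}[16]\ge256$ by Theorem 2.3(b), and hence $H_{14}[256]\ge M$. Since $(H_{14}-1)[1]=16$, two applications of (6.1) give $(H_{14}-1)[4]\ge M$. The congruence follows by (6.6). Next, $(14*13)[4]=14[13[1]]=16$, so $H_{13}[4]\ge16$. Then (6.8) gives $H_{13}[8]\ge256$ and $H_{13}[16]\ge M$.

For $r<13$, the congruence follows from (6.6), (6.7), and the induction hypothesis. Then (6.8) and (6.7) give
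$$H_r[4d_r]\ge(H_r*15)[4d_{r+1}]\ge M.$$
This completes the induction.

We now have $13*2=14*14\equiv H_{14}$, so $13*3\equiv H_{14}*14\pmod{2^M}$. Since $(b-1)[1]=16$ and $b[16]=256$, (6.1) gives $(b-1)[4]=b[256]\ge M$. Apply Lemma 6.2 and Theorem 2.2(c) with $s=0$, $t=4$, and $K=H_{14}$, so that $p_{13}=b-1$. The result is $H_{14}*14\equiv H_{14}+14=b\pmod{2^M}$.

Finally, $(H_{15}-1)[4]=b[4]=64$, so (6.6) gives $14*15\equiv2^{16}-1\pmod{2^{64}}$. Hence
$$14[6]=14[15[2]]=(14*15)[8]=24.\qquad∎$$

The proof of [3, Theorem 7.2] gives the next congruence modulo $2^{257}$. We use the same descent, and gain the extra digits by keeping track of ones.

**Lemma 6.4.** *$b*b\equiv2^{256}-2^{16}\pmod{2^M}$, and $(b*b)[24]=264$.*

*Proof.* We begin with a lower bound.

*Claim. Suppose $1\le p\bmod2^{16}\le b$, and $p$ has at least $16$ ones in positions $[16,256)$. Then $p[16]\ge272$.*

Use downward induction on $p\bmod2^{16}$. We may assume that $p[16]$ is finite.

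Suppose first that $p\bmod2^{16}=b$, so that $p[0]=0$ and $p[1]\ge16$. For $1\le i\le15$, let $w=p*(2^i-1)$. By (2.1), $w$ is odd, $w[0]=p[i]$, and $w[p[1]]=p[i+1]$. So $w$ has at least $16$ zeros in $[p[i],p[i+1])$. The same is true of $w-1=p\circ(2^i-2)$, and hence of $p$, by Proposition 2.1(b). Thus $p$ has at least $240$ zeros in $[16,p[16])$. This interval therefore contains $[16,256)$, so it also contains $16$ ones of $p$. Hence $p[16]\ge272$.

Now suppose that $p\bmod2^{16}<b$. We have $p[0]<16\le p[15]$. Choose $\alpha,\beta,q$ as in Theorem 2.3(c) with $p[\alpha]<16\le p[\beta]$. If $p[\alpha]$ were $0$, we would have $\alpha=0$, $\beta=1$, and $p\bmod 2^{16}=b$. So $p'=p*q$ has $1\le\nu(p')\le15$.

It follows that $p\bmod2^{16}<p'\bmod2^{16}\le b$. Also, $p'$ agrees with $p'-1=p\circ(q-1)$ from digit $16$ upward, so in that range it has all the ones of $p$. By the induction hypothesis,
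$$p[16]=p[q[\beta]]=p'[p[\beta]]\ge p'[16]\ge272 .$$
This proves the claim.

Now let $1\le r<b$, and use (6.5) with $N=16$. We have $p_x[16]\ge272$ for $1\le x\le b$. If $s>0$, this is Theorem 2.3(b). If $s=0$, it follows from the claim, because $K=h_{16}(r)$ is then a positive multiple of $2^{16}$ below $2^{256}$ with at least $16$ ones. Theorem 2.2(c) gives
$$h_{16}(r)*(b+1)\equiv h_{16}(r+1)\pmod{2^M}.$$
Since $b*1=h_{16}(1)$, induction gives $b*b\equiv h_{16}(b)=2^{256}-2^{16}$.

By Theorem 2.2(a,b), $\lambda_{256+l}(2^{256}-2^{16})=16+l$ for $0\le l\le16$. The cases $l=8,9$ give the last assertion. ∎

*Proof of Theorem 6.1.* By Lemma 6.3,
$$13[4]=13[3[2]]=(13*3)[16]=256.$$
By (6.1), $12[2]=13[1]=4$ and $12[4]=13[4]=256$. Lemma 3.1(a) now shows that $12[8]$ and $13[8]$ exceed $M$. So, modulo $2^M$, the products $12*q$ and $13*q$ depend only on $q\bmod2^8$.

Let $g=12*2=13*13$. By (6.3) and (6.4), $13\equiv12\circ1\equiv(3*3)\circ1\pmod{2^8}$. Therefore
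$$g\equiv13*\bigl((3*3)\circ1\bigr)=\bigl((13*3)*(13*3)\bigr)\circ14\equiv(b*b)\circ14\pmod{2^M}.$$
Lemmas 6.3 and 6.4 give $g[6]=264$.

By (6.4), $48\equiv2*4$ and $47\equiv2\circ3\pmod{2^8}$. Hence
$$12*47\equiv g\circ(12*3),\qquad(12*48)-1\equiv g\circ\bigl((12*4)-1\bigr)\pmod{2^M}.$$
Apply Proposition 2.1(a). Digit $264$ of $12*47$ equals digit $6$ of $15$, which is $0$. Digit $264$ of $(12*48)-1$ equals digit $6$ of $207$, which is $1$. Also $12*47$ is odd, since $12[0]=0$. So, in $A_{265}$,
$$12*47<2^{264}<12*48 .$$

It remains to check that these two entries lie in the first period. Since $3[1]=3$, we have $2[3]=(2*3)[2]=6$ and $12[3]=(12*3)[1]=5$, by (6.3) and (6.4). Thus
$$12[6]=12[2[3]]=g[12[3]]=g[5]<264,$$
and the period is at least $128$. ∎

Under Laver's hypothesis, there is no restriction at all on the low digits of a threshold.

**Proposition 6.5.** *If there is a nontrivial elementary embedding of a limit rank into itself, then every residue class modulo every power of $2$ contains a threshold.*

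*Proof.* The hypothesis implies that $0$ is not in the subalgebra of $\mathbb Z_2$ generated by $1$ [7]. Let $p=2^m$ and $0<r<2^m$, and put $w=p*r$. Then $n=w[m]=\nu(w*2^m)$ is finite, and $\nu(w)=\nu(r)<m\le n$.

By Proposition 2.1(a), digit $n$ of $p\circ r=w\circ p$ is $1$, while digit $n$ of $w$ is $0$. Since $\nu(w)<n$, digit $n$ of $w-1=p\circ(r-1)$ is also $0$, so $n>m$ by Proposition 2.1(b). Thus $p<2^n$, and in $A_{n+1}$ we have $p*r<2^n<p*(r+1)$.

The threshold of $p$ is therefore congruent to $r$ modulo the period, which is a multiple of $2^m$. To obtain the class of $0$, replace $m$ by $m+1$ and take $r=2^m$. ∎

## 7. Conclusion

The constants above are effective, so Theorem 5.1(a) shows that each $\omega_k$ is a computable real number. However, the value of $\varepsilon$ is far too small for numerical use, and we have no closed formula for the individual frequencies. It would be interesting to find the true exponential rate in Theorem 4.1.

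Under Laver's hypothesis, the set of $2$-adic integers of unbounded period is a $G_\delta$ set containing the positive integers. It is then comeager, although its dimension is less than $1$. We do not know whether this dimension is positive. Nor do we know whether $A_{265}$ is the first table with a threshold that is not a difference of two powers of $2$.
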